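# Exact Power Thresholds of Linear Transceivers for Tracking Unstable Sources Over MIMO Channels Under Channel Uncertainties

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines when a linear transceiver can track an unstable vector source with bounded mean-square-error (MSE) over a power-constrained MIMO channel with output feedback and channel estimation errors. The errors are first absorbed into a whitened channel. A necessary and sufficient condition is then derived for the class of all linear codes, and it is evaluated by multi-level water-filling. A second necessary and sufficient condition is derived for time-invariant codes of any finite order and sources of any Jordan structure. It is a convex program over the spectra of weighted sums of projections. The two conditions coincide when the source has distinct eigenvalues. As a consequence, the mode-partition condition of Han, Sabag, Kostina and Hassibi, which was conjectured to be necessary, is not necessary. It can overestimate the required power by an arbitrarily large factor.

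## I. Introduction

In networked control and remote monitoring, the state of a dynamical system must be conveyed over a noisy link without coding delay [1], [2]. For an unstable system, the first question is how much transmit power keeps the error bounded. Linear transceivers are the usual choice, because they are simple and are optimal over a scalar Gaussian channel in several important cases [1], [3].

Over multiple-input multiple-output (MIMO) channels the picture is incomplete. Linear schemes cannot always exploit the total capacity of parallel channels [4]. Two-input two-output plants were studied in [5]. For a continuous-time model, a majorization condition on the cyclic decomposition of the plant was obtained in [6]. In discrete time, Zaidi *et al.* [7] gave a sufficient condition by time-sharing the source modes among the subchannels.

Han, Sabag, Kostina and Hassibi [8] asked for the exact condition under which time-invariant linear codes achieve finite MSE over a MIMO Gaussian channel with feedback. They proved that it suffices to partition the modes among the subchannels. They reduced the necessity of this condition to a matrix-algebraic conjecture, which they proved when the source or the channel is scalar. To the best of our knowledge, the problem with both a vector source and a vector channel has remained open, even with perfect channel state information (CSI).

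In this paper, the problem is solved with and without channel estimation errors. The treatment of the errors follows the robust relay design of Xing, Ma, Wu and Ng [9]; see also [10]. In that design, the estimation error acts as a noise proportional to the transmitted signal. This noise is merged with the power constraint through the matrix $P\Psi+\sigma^2I$. Majorization then pairs the eigen-channels, and water-filling allocates the power. We adapt the merging and pairing steps in Property 1. The paper has three results.

1. The exact threshold of all linear codes is found in closed form (Theorem 1). With perfect CSI, its achievability by time-varying codes is essentially that of [7]. The converse, the treatment of estimation errors, and achievability by *time-invariant* codes are the new parts.
2. The exact threshold of time-invariant codes is found for every source matrix (Theorem 2). Additional encoder memory never lowers it.
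3. The partition condition of [8] is shown not to be necessary (Example 1).

Section II gives the system model, and Section III absorbs the estimation errors. The problem is formulated in Section IV and solved for all linear codes in Section V. Section VI extends the solution to time-invariant codes for arbitrary sources. Examples and conclusions follow in Sections VII and VIII.

Throughout, $Z^{\rm H}$ is the conjugate transpose of $Z$, and $\mu_i(Z)$ is the $i$th largest eigenvalue of a Hermitian $Z$. The symbols $\preceq$ and $\prec$ denote the semidefinite and definite orders. Logarithms are natural, and $a^+=\max\{a,0\}$. A matrix is *cyclic* if it has one Jordan block for each eigenvalue. In particular, matrices with distinct eigenvalues are cyclic.

## II. System Model

The source $s_t\in\mathbb C^n$ evolves as

$$s_{t+1}=As_t+w_t,\qquad t\ge 0, \tag{1}$$

where $s_0$ and $w_t$ have covariances $\Sigma_0\succ0$ and $W\succ0$. As is customary, only the unstable modes are kept, so the eigenvalues of $A$ satisfy $|\lambda_1|\ge\dots\ge|\lambda_n|>1$. We write

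$$\alpha_j=\log|\lambda_j|^2,\qquad a_k=\alpha_1+\dots+\alpha_k .$$

The received vector is

$$y_t=(\hat H+\Delta H_t)x_t+z_t . \tag{2}$$

The channel estimate $\hat H$ has rank $m\ge1$ and is known at both ends. The noise $z_t$ has covariance $\sigma^2I$ with $\sigma^2>0$. The estimation error is unknown at both ends and has the second order moments used in [9]:

$$\mathbb E\{\Delta H_tR\,\Delta H_t^{\rm H}\}={\rm Tr}(R\Psi)\,I \quad\text{for all } R\succeq0, \tag{3}$$

where $\Psi\succeq 0$. Perfect CSI corresponds to $\Psi=0$. The variables $s_0,w_t,z_t,\Delta H_t$, $t\ge0$, have zero mean and are mutually independent. The output $y_t$ is fed back to the transmitter without noise.

In a *linear code*, $x_t$ is a linear function of $(s_0,\dots,s_t,y_0,\dots,y_{t-1})$, and the estimate $\hat s_t$ is a linear function of $(y_0,\dots,y_{t-1})$. Both functions may vary arbitrarily with $t$. Allowing $\hat s_t$ to use $y_t$ would not affect boundedness of the error. The input covariance is $Q_t=\mathbb E\{x_tx_t^{\rm H}\}$.

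## III. Absorption of the Channel Estimation Errors

Write (2) as $y_t=\hat Hx_t+v_t$, with $v_t=\Delta H_tx_t+z_t$. The vector $v_t$ is uncorrelated with the source and with all earlier $v$'s. By (3), its covariance is $\eta(Q_t)I$, where

$$\eta(Q)=\sigma^2+{\rm Tr}(Q\Psi).$$

Under a linear code, every signal is a linear function of $s_0$, the $w_t$'s and the $v_t$'s. Replacing these by independent circular Gaussian vectors with the same covariances changes neither the MSE nor the $Q_t$'s. This *Gaussian model* is used in both converse proofs.

For a power budget $P>0$, define the whitening matrix and the compact singular value decomposition

$$M=\Psi+\frac{\sigma^2}{P}I,\qquad \hat HM^{-1/2}=UK^{1/2}V^{\rm H}, \tag{4}$$

where $K={\rm diag}[\kappa_1,\dots,\kappa_m]$ and $\kappa_1\ge\dots\ge\kappa_m>0$. The rates that a covariance $Q$ gives to the eigen-channels, and the normalized cost of a rate vector $c$, are

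$$c_i(Q)=\log\Big(1+\frac{\mu_i(\hat HQ\hat H^{\rm H})}{\eta(Q)}\Big),\qquad f(c)=\sum_{i=1}^m\frac{e^{c_i}-1}{\kappa_i}. \tag{5}$$

The function $f$ is strictly convex and strictly increasing in each entry. The next property adapts the argument of [9] and is proved in Appendix A.

***Property 1:***

(a) If $Q\succeq0$ and ${\rm Tr}\,Q\le P$, then $f(c(Q))\le1$.

(b) Let $R\succeq0$ be an $m\times m$ matrix with ${\rm Tr}(K^{-1}R)<1$. There is a constant $\bar\eta>0$ such that the transceiver

$$x_t=Fu_t,\qquad F=\sqrt{\bar\eta}\,M^{-1/2}VK^{-1/2},\qquad r_t=\bar\eta^{-1/2}U^{\rm H}y_t \tag{6}$$

gives $r_t=u_t+\nu_t$, where $\nu_t=\bar\eta^{-1/2}U^{\rm H}v_t$, and has the following property. Whenever $\mathbb E\{u_tu_t^{\rm H}\}\preceq R$, we have ${\rm Tr}\,Q_t\le P$ and $\mathbb E\{\nu_t\nu_t^{\rm H}\}\preceq I$.

## IV. Transceiver Design Problem Formulation

A code is *feasible* if

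$$\sup_t\mathbb E\|s_t-\hat s_t\|^2<\infty\qquad\text{and}\qquad \sup_t{\rm Tr}\,Q_t\le P. \tag{7}$$

A linear code is *time-invariant* if its encoder has constant coefficients and finite order,

$$\xi_{t+1}=F_1\xi_t+F_2s_t+F_3y_t,\qquad x_t=\Gamma_1s_t+\Gamma_2\xi_t,\qquad \xi_0=0, \tag{8}$$

and if $Q_t$ converges to a steady state. An *innovations code* is the special case in which $\xi_t=\hat s_t$ and $x_t=\Gamma_1(s_t-\hat s_t)$. The problem is to decide, for each class, whether a feasible code exists.

In this notation, the partition condition of [8] concerns $\Psi=0$. It requires a partition $\mathcal S_1,\dots,\mathcal S_m$ of the modes such that

$$f(c)<1\quad\text{for}\quad c_i=\sum_{j\in\mathcal S_i}\alpha_j. \tag{9}$$

***Remark 1:*** Mean-square stabilization is the same problem. Suppose that a control term $Dg_t$ is added to (1), where $(A,D)$ is controllable and $g_t$ is linear in the past outputs. The plant state is then $s_t-\bar s_t$, where $s_t$ obeys (1) and $\bar s_t$ is linear in the past outputs. If the plant state is bounded in mean square, $\bar s_t$ tracks $s_t$. Conversely, given a feasible code, the control $g_t=D_0(\hat s_t-\bar s_t)$ with $A+DD_0$ stable keeps the plant state bounded.

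## V. Proposed Closed-Form Solution for Linear Codes

Let $\mathcal C_{\rm lin}$ be the set of vectors $c_1\ge\dots\ge c_m\ge0$ such that

$$\sum_{i=1}^{\min(k,m)}c_i\ge a_k,\qquad k=1,\dots,n. \tag{10}$$

These inequalities arise because a linear code can use at most $k$ eigen-channels on behalf of $k$ modes. This is made precise in Appendix B.

***Property 2:*** For a feasible linear code, every limit point $c$ of the averages $\tau^{-1}\sum_{t<\tau}c(Q_t)$ satisfies $f(c)\le1$, and it satisfies all the inequalities (10) strictly.

In the other direction, it is proved in Appendix C that code design reduces to choosing coordinates for the source.

***Property 3:*** Suppose that $A$ is similar to a matrix $B$, and that an $m\times n$ matrix $C$ satisfies

$$B^{\rm H}B\prec I+C^{\rm H}C,\qquad \sum_{i=1}^m\frac{\mu_i(CC^{\rm H})}{\kappa_i}<1. \tag{11}$$

Then a feasible time-invariant innovations code exists. The same construction satisfies (7) if the covariance of $w_t$ varies with $t$ and is bounded.

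Thus the required rates are governed by the singular values of the matrices similar to $A$. Together, the two properties give the first main result.

***Theorem 1:*** A feasible linear code exists if and only if

$$\min_{c\in\mathcal C_{\rm lin}}f(c)<1. \tag{12}$$

If $A$ is cyclic and (12) holds, the code can be chosen as a time-invariant innovations code.

For necessity, take a limit point $c$ from Property 2. For small $\epsilon>0$, the vector $(1-\epsilon)c$ lies in $\mathcal C_{\rm lin}$ and has cost below one. Sufficiency is proved in Subsections A and B, and the minimum is computed in Subsection C.

### A. Cyclic Source Matrix

We use the following theorem of Horn [11]. Let $\gamma_1\ge\dots\ge\gamma_n$ satisfy $\sum_{i\le k}\gamma_i\ge\sum_{j\le k}\log|\lambda_j|^2$ for all $k$, with equality for $k=n$. Then there is a matrix with eigenvalues $\lambda_j$ and squared singular values $e^{\gamma_i}$.

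Let $c\in\mathcal C_{\rm lin}$ have $f(c)<1$. Add $n\log(1+\epsilon)^2$ to $c_1$, with $\epsilon>0$ so small that the cost stays below one. The new vector, again called $c$, satisfies (10) for the matrix $(1+\epsilon)A$. Let $a^\epsilon$ be the value of $a_n$ for that matrix. Put $c_i=0$ for $i>m$, and define

$$\gamma_i=\min\Big\{c_i,\ \Big(a^\epsilon-\sum_{j<i}c_j\Big)^{+}\Big\},\qquad i=1,\dots,n.$$

The partial sums of $\gamma$ equal $\min\{\sum_{i\le k}c_i,a^\epsilon\}$, so Horn's theorem applies. It gives a matrix $B_\epsilon$ with eigenvalues $(1+\epsilon)\lambda_j$ and squared singular values $e^{\gamma_i}$.

The matrix $B_\epsilon^{\rm H}B_\epsilon-I$ is positive semidefinite of rank at most $m$. Hence it equals $C^{\rm H}C$ for an $m\times n$ matrix $C$, and $\mu_i(CC^{\rm H})\le e^{c_i}-1$. Therefore $B=B_\epsilon/(1+\epsilon)$ satisfies (11), and it has the characteristic polynomial of $A$.

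Finally, join the Jordan blocks of $B$ that share an eigenvalue by small superdiagonal entries. The resulting matrix is cyclic and hence similar to $A$. Since (11) is strict, it still holds. Property 3 now gives the code.

### B. General Source Matrix

In a Jordan basis of $A$, let $\Omega$ act on each Jordan block as a scalar of modulus one. Choose these scalars so that different blocks of $\Omega A$ have different eigenvalues. Then $\Omega A$ is cyclic, $\Omega$ commutes with $A$, and the powers $\Omega^{\pm t}$ are bounded.

The process $s'_t=\Omega^ts_t$ obeys

$$s'_{t+1}=\Omega As'_t+\Omega^{t+1}w_t .$$

Its noise covariance is bounded, and its eigenvalues have the same moduli as before. Subsection A and the last sentence of Property 3 give a code for $s'_t$. Setting $\hat s_t=\Omega^{-t}\hat s'_t$ completes the proof of Theorem 1. ∎

### C. Multi-Level Water-Filling

Let $m'=\min(m,n)$. Define $d_0=0$, $d_k=a_k$ for $1\le k<m'$, and $d_{m'}=a_n$. Then (10) reads $\sum_{i\le k}c_i\ge d_k$ for $k\le m'$.

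Start with $k_0=0$. Given $k_{j-1}<m'$, compute for each $k\in(k_{j-1},m']$ the water level $\omega(k)$ that solves

$$\sum_{k_{j-1}<i\le k}\big(\log(\omega(k)\kappa_i)\big)^+=d_k-d_{k_{j-1}}. \tag{13}$$

Let $k_j$ be the largest index that maximizes $\omega(k)$, and put $\omega_j=\omega(k_j)$. It is proved in Appendix D that the minimizer in (12) is

$$c_i^{\rm opt}=\big(\log(\omega_j\kappa_i)\big)^+,\qquad k_{j-1}<i\le k_j, \tag{14}$$

with $c_i^{\rm opt}=0$ for $i>m'$. A similar multi-level structure appears in transceiver design with quality-of-service constraints [12].

***Remark 2:*** Each $\kappa_i$ is continuous and strictly increasing in $P$. Hence the feasible powers form an open half-line, which may be empty. For $\Psi=0$, Theorems 1 and 2 also hold under the constraint $\limsup_\tau\tau^{-1}\sum_{t<\tau}{\rm Tr}\,Q_t\le P$. Indeed, Appendix A then gives $f(c(Q))\le{\rm Tr}\,Q/P$, and this bound can be averaged.

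***Remark 3:*** With perfect CSI and Gaussian noise, every code needs a channel capacity of at least $a_n$, whether it is linear or not [1]. Let $c^*$ be the classical water-filling vector, which minimizes $f$ subject only to $c_i\ge0$ and $\sum_ic_i\ge a_n$. This minimizer is unique. Hence the threshold of linear codes equals the capacity threshold if and only if $c^*$ satisfies (10).

This happens on every channel of rank $m$ if and only if $\alpha_1\le a_n/m$. Sufficiency follows from $\sum_{i\le k}c_i^*\ge ka_n/m$ for $k\le m$. Necessity follows by taking equal gains.

## VI. Extension to Time-Invariant Codes for Arbitrary Sources

The rotation in Section V-B makes the code time-varying. For time-invariant codes, the Jordan structure of $A$ matters.

For each distinct eigenvalue $\zeta$ of $A$, and for $j=1,2,\dots$ in turn, record the pair $(\zeta,r)$, where $r$ is the number of Jordan blocks of $\zeta$ with size at least $j$. Omit the pairs with $r=0$. This gives a list $(\zeta_l,r_l)$, $l=1,\dots,L$, which is the Weyr characteristic of $A$. Define

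$$\mathcal C_{\rm ti}=\Big\{\mu\Big(\sum_{l=1}^L\log|\zeta_l|^2\,\Pi_l\Big):\ \Pi_l\text{ is an orthogonal projection of rank }r_l\text{ in }\mathbb C^m\Big\}, \tag{15}$$

where $\mu(\cdot)$ is the decreasing vector of eigenvalues. The set is empty if some $r_l$ exceeds $m$. Otherwise it is a convex polytope, by the solution of Horn's problem on sums of Hermitian matrices [13].

The projections enter through the following property, proved in Appendix E. It is a finite-dimensional form of the Blaschke–Potapov factorization [14].

***Property 4:*** Let $(\zeta_l,r_l)$, $l=1,\dots,L$, be any list with $|\zeta_l|>1$. Let $\mathcal B$ be the set of block upper triangular matrices with diagonal blocks $\zeta_lI_{r_l}$. For an $m\times m$ matrix $N$, the following statements are equivalent.

(i) There are $B\in\mathcal B$ and $C$ such that $B^{\rm H}B=I+C^{\rm H}C$ and $N=I+CC^{\rm H}$.

(ii) There are orthogonal projections $\Pi_l$ of rank $r_l$ such that $N=TT^{\rm H}$, where

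$$T=T_1T_2\cdots T_L,\qquad T_l=I+(|\zeta_l|-1)\Pi_l. \tag{16}$$

To pass from products to sums, we use Klyachko's theorem [15], [16]. Let $b^{(1)},\dots,b^{(L)}$ and $c$ be decreasing vectors in $\mathbb R^m$. The theorem states that the following are equivalent:

- There are matrices with squared singular values $e^{b^{(l)}}$ whose product has squared singular values $e^{c}$.
- There are Hermitian matrices with spectra $b^{(l)}$ whose sum has spectrum $c$.

By repeated polar decomposition, the factors of such a product can be taken positive definite. Therefore, for the list of $A$,

$$\mathcal C_{\rm ti}=\{\log\mu(TT^{\rm H}):\ T\text{ has the form (16)}\}. \tag{17}$$

***Theorem 2:*** A feasible time-invariant code exists if and only if $r_l\le m$ for all $l$ and

$$\min_{c\in\mathcal C_{\rm ti}}f(c)<1. \tag{18}$$

In that case, an innovations code is feasible.

The proof is given in Appendix F. Since $f$ is convex and $\mathcal C_{\rm ti}$ is a polytope, (18) is a convex program.

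***Remark 4:*** The partition codes in (9) correspond to commuting projections in (15). The gain over [8] comes from projections that do not commute.

***Remark 5:*** Both converses hold for real-valued systems, since a real code has the same covariances when driven by the complex Gaussian model. For a real cyclic $A$, Horn's matrix can be chosen real [17], and the Jordan blocks can be joined in real Jordan form. Hence both theorems hold over the reals in this case. Theorem 2 also holds over the reals when all eigenvalues are real, because real factors attain the same set (17) [16]. Achievability in the remaining real cases is not treated here.

## VII. Examples and Discussions

All values in this section are exact. Let $b>1$, $\sigma^2=1$ and $\hat H={\rm diag}[1,1/b]$.

*Example 1 (the partition condition is not necessary).* Let $\Psi=0$ and $A={\rm diag}[b,-b]$. Then $\kappa=(P,P/b^2)$, and (14) gives $c^{\rm opt}=(3\log b,\log b)$. By Theorem 1, a time-invariant innovations code is feasible exactly when

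$$P>(b^3-1)+b^2(b-1)=2b^3-b^2-1. \tag{19}$$

This is also the capacity threshold.

Achievability can be checked directly from Property 3. Take

$$B=\begin{bmatrix}0&b^{1/2}\\ b^{3/2}&0\end{bmatrix},\qquad C=(1+\epsilon)\,{\rm diag}\big[\sqrt{b^3-1},\sqrt{b-1}\big].$$

The eigenvalues of $B$ are $\pm b$, and $B^{\rm H}B={\rm diag}[b^3,b]$. Thus (11) holds for small $\epsilon>0$ whenever (19) does. All matrices are real.

Now consider partitions. Placing both modes on the first subchannel needs $P>b^4-1$. Placing one mode on each needs $P>(b^2-1)(1+b^2)=b^4-1$. Placing both on the second needs more. For $b=4$, the partition threshold is 255 and the true threshold is 111. Their ratio grows like $b/2$.

Hence (9) is not necessary, and the conjecture in [8] that implies its necessity is false in general. For cyclic sources, both thresholds are continuous functions of the moduli $|\lambda_j|$. The gap therefore persists for $A={\rm diag}[b,b+\delta]$ with small $\delta>0$.

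*Example 2 (time variation can be necessary).* Let $\Psi=0$ and $A=bI_2$. The list is the single pair $(b,2)$, so $\mathcal C_{\rm ti}$ is the single point $(2\log b,2\log b)$. Every time-invariant code, whatever its order, needs $P>b^4-1$. Time-varying codes still achieve (19).

*Example 3 (channel uncertainty).* Let $\Psi=\psi I$, and let $P_0$ be the perfect-CSI threshold of either class. Each $\kappa_i$ is divided by $1+\psi P$, so the condition becomes

$$\psi P_0<1\qquad\text{and}\qquad P>\frac{P_0}{1-\psi P_0}.$$

For the source of Example 1 with $b=4$, tracking is possible at some power if and only if $\psi<1/111$. Partition codes require $\psi<1/255$.

## VIII. Conclusions

Necessary and sufficient conditions were obtained for tracking an unstable vector source with a linear transceiver over an uncertain MIMO channel with feedback. After the estimation errors are absorbed by whitening, the threshold of all linear codes is given by multi-level water-filling. The threshold of time-invariant codes is a convex program determined by the Jordan structure of the source, and it agrees with the first threshold for cyclic sources. Partitioning the modes among the subchannels was shown to be suboptimal by an unbounded factor. The results concern boundedness of the MSE. Its minimum value above the threshold is not determined here.

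## Appendix A: Proof of Property 1

(a) Since ${\rm Tr}\,Q\le P$,

$${\rm Tr}(QM)={\rm Tr}(Q\Psi)+\frac{\sigma^2}{P}{\rm Tr}\,Q\le\eta(Q).$$

By (4), the matrix $S=U^{\rm H}\hat HQ\hat H^{\rm H}U/\eta(Q)$ equals $K^{1/2}V^{\rm H}M^{1/2}QM^{1/2}VK^{1/2}/\eta(Q)$. Its eigenvalues are $e^{c_i(Q)}-1$. For $m\times m$ Hermitian matrices, ${\rm Tr}(XY)\ge\sum_i\mu_i(X)\mu_{m+1-i}(Y)$ [18]. Hence

$$f(c(Q))\le{\rm Tr}(K^{-1}S)\le\frac{{\rm Tr}(QM)}{\eta(Q)}\le1 .$$

(b) Let $F_0=M^{-1/2}VK^{-1/2}$ and $Q^0=F_0RF_0^{\rm H}$. Then $U^{\rm H}\hat HF_0=I$, which gives $r_t=u_t+\nu_t$. Moreover,

$${\rm Tr}(Q^0\Psi)+\frac{\sigma^2}{P}{\rm Tr}\,Q^0={\rm Tr}(Q^0M)={\rm Tr}(K^{-1}R)<1. \tag{20}$$

Choose $\bar\eta=\sigma^2/(1-{\rm Tr}(Q^0\Psi))$. If $\mathbb E\{u_tu_t^{\rm H}\}\preceq R$, then $Q_t\preceq\bar\eta Q^0$. By (20), ${\rm Tr}\,Q_t\le P$. Also,

$$\eta(Q_t)\le\sigma^2+\bar\eta\,{\rm Tr}(Q^0\Psi)=\bar\eta,$$

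so the covariance $(\eta(Q_t)/\bar\eta)I$ of $\nu_t$ is at most $I$. ∎

## Appendix B: Proof of Property 2

The bound $f(c)\le1$ follows from Property 1(a) and the convexity of $f$.

Fix $k$. By Schur triangularization, there is a $k\times n$ matrix $Y$ of rank $k$ with $YA=A_kY$, where $A_k$ has eigenvalues $\lambda_1,\dots,\lambda_k$. In the Gaussian model, let $R_t$ be the conditional covariance of $Ys_t$ given $y_0,\dots,y_{t-1}$. Let $R_t^+$ be the same covariance given also $y_t$. These matrices are deterministic and positive definite.

Condition on $y_0,\dots,y_{t-1}$ and subtract the conditional means. Then we can write

$$Ys_t=R_t^{1/2}g,\qquad \eta(Q_t)^{-1/2}\hat Hx_t=Zg+h,$$

where $g\in\mathbb C^k$ has identity covariance and $h$ is independent of $g$. Here $ZZ^{\rm H}\preceq\hat HQ_t\hat H^{\rm H}/\eta(Q_t)$, and $Z$ has rank at most $\min(k,m)$. The normalized output is $Zg+h$ plus independent noise of identity covariance. Therefore

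$$\log\frac{\det R_t}{\det R_t^+}=\log\det\big(I+Z^{\rm H}(I+{\rm Cov}\,h)^{-1}Z\big)\le\log\det(I+Z^{\rm H}Z)\le\sum_{i\le\min(k,m)}c_i(Q_t). \tag{21}$$

On the other hand, $R_{t+1}=A_kR_t^+A_k^{\rm H}+YWY^{\rm H}$. By feasibility, the $R_t$'s are bounded. Hence there is $\delta\in(0,1)$ with $YWY^{\rm H}\succeq\delta R_{t+1}$ for all $t$. It follows that $A_kR_t^+A_k^{\rm H}\preceq(1-\delta)R_{t+1}$, and so

$$\log\det R_{t+1}\ge\log\det R_t^++a_k+k\log\frac1{1-\delta}. \tag{22}$$

Combine (21) and (22), sum over $t<\tau$, and divide by $\tau$. Since $\log\det R_\tau$ is bounded above, every limit point satisfies

$$\sum_{i\le\min(k,m)}c_i\ge a_k+k\log\frac1{1-\delta}>a_k .\qquad ∎$$

## Appendix C: Proof of Property 3

Choose source coordinates in which $A=B$. Multiplying $C$ on the left by a unitary matrix does not affect (11). We may therefore assume that $R=CC^{\rm H}$ is diagonal with decreasing entries. Then ${\rm Tr}(K^{-1}R)<1$, and the transceiver (6) is available.

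The first inequality in (11) is equivalent to

$$\Xi:=B(I+C^{\rm H}C)^{-1}B^{\rm H}\prec I .$$

Choose $\beta$ so large that $\Sigma_0\preceq\beta I$ and ${\rm Cov}\,w_t\preceq\beta(I-\Xi)$ for all $t$. Put $e_t=s_t-\hat s_t$ and $G=C^{\rm H}(I+CC^{\rm H})^{-1}$. The code is

$$u_t=\beta^{-1/2}Ce_t,\qquad \hat s_{t+1}=B\hat s_t+\beta^{1/2}BG\,r_t,\qquad \hat s_0=0 .$$

Its error obeys

$$e_{t+1}=B(I-GC)e_t-\beta^{1/2}BG\nu_t+w_t, \tag{23}$$

and the three terms are uncorrelated.

Suppose that ${\rm Cov}\,e_t\preceq\beta I$. Then ${\rm Cov}\,u_t\preceq R$. By Property 1(b), the power constraint holds at time $t$ and ${\rm Cov}\,\nu_t\preceq I$. Direct calculation gives

$$(I-GC)(I-GC)^{\rm H}+GG^{\rm H}=(I+C^{\rm H}C)^{-1}.$$

Hence ${\rm Cov}\,e_{t+1}\preceq\beta\Xi+{\rm Cov}\,w_t\preceq\beta I$. Induction proves (7).

When ${\rm Cov}\,w_t$ is constant, (23) gives ${\rm Cov}\,e_{t+1}=\mathcal L({\rm Cov}\,e_t)+W'$. Here $W'\succeq 0$ is constant, and $\mathcal L$ is a linear map that preserves positive semidefiniteness. The same estimate shows that $\mathcal L(I)\preceq\Xi\prec I$. Thus $\mathcal L^t\to0$, so $Q_t$ converges and the code is time-invariant. ∎

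## Appendix D: Proof of (14)

Because $\omega_j$ is the largest level computed at stage $j$, the vector (14) satisfies $\sum_{i\le k}c_i^{\rm opt}\ge d_k$, with equality at every $k_j$.

For $k>k_j$, the left side of (13) evaluated at level $\omega_j$ strictly exceeds the right side. Subtracting the equality at $k_j$ shows that $\omega_{j+1}<\omega_j$. Hence $c^{\rm opt}$ is decreasing and belongs to $\mathcal C_{\rm lin}$.

Let $c\in\mathcal C_{\rm lin}$ and $k_{j-1}<i\le k_j$. By convexity,

$$\frac{e^{c_i}-e^{c_i^{\rm opt}}}{\kappa_i}\ge\omega_j\,(c_i-c_i^{\rm opt}).$$

When $c_i^{\rm opt}=0$, this uses $1/\kappa_i\ge\omega_j$ and $c_i\ge0$. The indices $i>m'$ contribute nonnegative terms to $f(c)-f(c^{\rm opt})$. Set the level after the last stage to zero. Summation by parts then gives

$$f(c)-f(c^{\rm opt})\ge\sum_j(\omega_j-\omega_{j+1})\Big(\sum_{i\le k_j}c_i-d_{k_j}\Big)\ge0 .\qquad ∎$$

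## Appendix E: Proof of Property 4

We use induction on $L$. For the empty list, both statements say that $N=I$. For $L\ge1$, partition

$$B=\begin{bmatrix}\zeta_1I_{r_1}&X\\0&B'\end{bmatrix},\qquad C=[\,C_1\ \ C_2\,].$$

The equation $B^{\rm H}B=I+C^{\rm H}C$ is equivalent to

$$C_1^{\rm H}C_1=(|\zeta_1|^2-1)I,\qquad \bar\zeta_1X=C_1^{\rm H}C_2,\qquad B'^{\rm H}B'=I+C_2^{\rm H}\big(I-|\zeta_1|^{-2}C_1C_1^{\rm H}\big)C_2. \tag{24}$$

By the first equation, $\Pi_1=C_1C_1^{\rm H}/(|\zeta_1|^2-1)$ is an orthogonal projection of rank $r_1$. With $T_1$ as in (16),

$$I+C_1C_1^{\rm H}=T_1^2,\qquad I-|\zeta_1|^{-2}C_1C_1^{\rm H}=T_1^{-2}.$$

Put $C'=T_1^{-1}C_2$. The third equation in (24) becomes $B'^{\rm H}B'=I+C'^{\rm H}C'$, and

$$I+CC^{\rm H}=T_1(I+C'C'^{\rm H})T_1 .$$

The induction hypothesis for $(B',C')$ shows that (i) implies (ii).

Conversely, take $(B',C')$ from the induction hypothesis. Let the columns of $C_1/\sqrt{|\zeta_1|^2-1}$ be an orthonormal basis of the range of $\Pi_1$. Set $C_2=T_1C'$ and $X=C_1^{\rm H}C_2/\bar\zeta_1$. Then (24) holds, and the last display gives (i). ∎

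## Appendix F: Proof of Theorem 2

Let $\mathcal B$ be the set in Property 4 for the list of $A$. Two standard facts about $\mathcal B$ are needed.

*(F1) Every matrix $B$ similar to $A$ is unitarily similar to a member of $\mathcal B$.*

Suppose that the $l$th pair comes from the eigenvalue $\zeta$ and the index $j$. Let $\mathcal V_l$ be the sum of $\ker(B-\zeta I)^j$ and the generalized eigenspaces of the eigenvalues listed before $\zeta$. Then $(B-\zeta_lI)\mathcal V_l\subseteq\mathcal V_{l-1}$, and $\dim\mathcal V_l-\dim\mathcal V_{l-1}=r_l$. An orthonormal basis adapted to these subspaces proves the claim.

*(F2) The members of $\mathcal B$ that are similar to $A$ are dense in $\mathcal B$.*

If $\zeta_l=\zeta_{l+1}$, then $r_l\ge r_{l+1}$. After an arbitrarily small perturbation, every such block $(l,l+1)$ has full column rank. Consider the diagonal part belonging to one eigenvalue $\zeta$, and subtract $\zeta I$. The $j$th power of the resulting matrix annihilates exactly the first $j$ blocks of coordinates. This part therefore has the Jordan structure of $A$ at $\zeta$. Parts with different eigenvalues can be decoupled by a similarity, which proves the claim.

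### Sufficiency

By (17) and (18), there are projections for which $f(\log\mu(TT^{\rm H}))<1$. Keep them, and replace every $\zeta_l$ by $(1+\epsilon)\zeta_l$. For small $\epsilon>0$, the cost stays below one.

Property 4 gives matrices $B_\epsilon$ and $C$ with $B_\epsilon^{\rm H}B_\epsilon=I+C^{\rm H}C$, and the second inequality of (11) holds. Then $B=B_\epsilon/(1+\epsilon)$ lies in $\mathcal B$ and satisfies (11). By (F2), it may be perturbed to a matrix similar to $A$ that still satisfies (11). Property 3 gives the code.

### Necessity

Consider a feasible code of the form (8) in the Gaussian model, with $Q_t\to Q$. Write $\eta_t=\eta(Q_t)$ and $\eta=\eta(Q)$.

*Step 1: The joint state.* The vector $\theta_t=(s_t,\xi_t)$ obeys

$$\theta_{t+1}=\tilde A\theta_t+\iota w_t+(0,F_3y_t),\qquad \tilde A=\begin{bmatrix}A&0\\F_2&F_1\end{bmatrix},\qquad \iota=\begin{bmatrix}I\\0\end{bmatrix}.$$

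Also, $x_t=\Gamma\theta_t$ with $\Gamma=[\Gamma_1\ \Gamma_2]$, and $s_t=\pi\theta_t$ with $\pi=[I\ \ 0]$. Notice that $\pi\tilde A=A\pi$.

Let $\mathcal R$ be the smallest $\tilde A$-invariant subspace containing the range of $\iota$. Split it as $\mathcal R_+\oplus\mathcal R_0$, according to the eigenvalues of modulus greater than one and at most one. All eigenvalues of $A$ have modulus greater than one, so $\pi\mathcal R_0=0$. Hence $\pi$ maps $\mathcal R_+$ onto $\mathbb C^n$. Let $A_+$ be the restriction of $\tilde A$ to $\mathcal R_+$. From now on, $\pi$ and $\Gamma$ are restricted to $\mathcal R_+$, expressed in an orthonormal basis.

*Step 2: Side information.* Let $\tau$ be the dimension of $\theta_t$. Then $\theta_\tau$ is a linear function of $(s_0,y_0,\dots,y_{\tau-1})$ plus

$$\vartheta=\sum_{t<\tau}\tilde A^{\tau-1-t}\iota w_t .$$

This sum maps $(w_0,\dots,w_{\tau-1})$ onto $\mathcal R$. Given $(s_0,y_0,\dots,y_{\tau-1})$, these $w_t$'s have a positive definite conditional covariance, because $W\succ0$ and every observation is noisy. So the conditional covariance of $\vartheta$ is positive definite on $\mathcal R$.

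Give the receiver $s_0$, the $\mathcal R_0$-component of $\vartheta$, and all $w_t$ with $t\ge\tau$. For $t\ge\tau$, the only unknown part of $\theta_t$ is then $A_+^{t-\tau}\vartheta_+$, where $\vartheta_+$ is the $\mathcal R_+$-component. Let $J_t\succ0$ be the inverse of the conditional covariance of this part, given the side information and the past outputs. With $C=\eta^{-1/2}U^{\rm H}\hat H\Gamma$,

$$J_{t+1}=A_+^{-\rm H}\Big(J_t+\frac{\eta}{\eta_t}C^{\rm H}C\Big)A_+^{-1}.$$

Since $A_+^{-1}$ is stable and $\eta_t\to\eta$, the matrices $J_t$ converge to

$$J=\sum_{j\ge1}(A_+^{-j})^{\rm H}C^{\rm H}CA_+^{-j},\qquad\text{and}\qquad A_+^{\rm H}JA_+=J+C^{\rm H}C. \tag{25}$$

Conditioning reduces covariance. Thus $\pi J_t^{-1}\pi^{\rm H}$ is bounded, and $\Gamma J_t^{-1}\Gamma^{\rm H}\preceq Q_t$. Taking Schur complements and passing to the limit, we obtain, for some finite $\beta$,

$$\pi^{\rm H}\pi\preceq\beta J,\qquad \begin{bmatrix}S&C\\C^{\rm H}&J\end{bmatrix}\succeq0,\qquad S=\frac{U^{\rm H}\hat HQ\hat H^{\rm H}U}{\eta}. \tag{26}$$

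*Step 3: Normalization.* By (25), $\ker J$ is invariant under $A_+^{-1}$, and hence under $A_+$. By (26), both $C$ and $\pi$ vanish on it. Therefore $A_+$, $C$ and $\pi$ descend to $\mathcal R_+/\ker J$, where $J$ is an inner product.

Use an orthonormal basis for this inner product, and call the matrix of $A_+$ in this basis $B$. Then (25) and (26) become

$$B^{\rm H}B=I+C^{\rm H}C,\qquad CC^{\rm H}\preceq S .$$

Moreover, $\pi B=A\pi$, and $\pi$ is onto.

*Step 4: Removal of the encoder modes.* The subspace $\ker\pi$ is $B$-invariant, and the compression of $B$ to its orthogonal complement is similar to $A$. Choose a Schur basis in $\ker\pi$ and the basis of (F1) in the complement. Then $B$ is block upper triangular. Its list consists of the eigenvalues of $B$ on $\ker\pi$, each with $r=1$, followed by the list of $A$. All these eigenvalues have modulus greater than one.

Property 4 gives

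$$I+CC^{\rm H}=T'\,TT^{\rm H}\,T'^{\rm H},$$

where $T$ has the form (16) for the list of $A$. In particular, $r_l\le m$ for all $l$. The matrix $T'$ is a product of factors that are at least $I$, so $\|T'^{-1}\|\le1$. Hence

$$\mu_i(TT^{\rm H})\le\mu_i(I+CC^{\rm H})\le\mu_i(I+S)=e^{c_i(Q)} .$$

By (17), the vector $c'=\log\mu(TT^{\rm H})$ lies in $\mathcal C_{\rm ti}$, and $c'\le c(Q)$ entrywise. Its entries sum to $\log|\det T|^2=a_n$. By Property 2 with $k=n$, the entries of $c(Q)$ sum to more than $a_n$. Consequently

$$f(c')<f(c(Q))\le1,$$

which proves (18). ∎
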